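\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\divop}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title[The singular hyperbolic limit of the kinetic Cucker--Smale model]{A short proof of the singular hyperbolic limit\\ of the kinetic Cucker--Smale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Poyato and Soler that derives an Euler-type system with singular commutator from the kinetic Cucker--Smale model. The argument also enlarges the range of the singularity exponent from $\lambda\le 1/2$ to $\lambda<1$.
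\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary derivation of the Euler-type system
\begin{equation}\label{limit}
\left\{
\begin{array}{ll}
\partial_t\rho+\divop j=0, & t\in[0,T),\ x\in\RR^N,\\
\rho\,\nabla\psi+j=(\phi_0*j)\rho-(\phi_0*\rho)j, & t\in[0,T),\ x\in\RR^N,\\
\rho(0,\cdot)=\rho^0, & x\in\RR^N,
\end{array}
\right.
\end{equation}
for the density $\rho$ and the current $j$ of a population in which friction, alignment and an external force $-\nabla\psi$ balance one another. The starting point is the kinetic Cucker--Smale model \cite{CS,HT} with friction and noise, in the hyperbolic scaling
\begin{equation}\label{kinetic}
\eps\,\partial_tf_\eps+\eps\,v\cdot\nabla_xf_\eps-\nabla_x\psi_\eps\cdot\nabla_vf_\eps
=\divop_v\big(vf_\eps+\nabla_vf_\eps+A_\eps f_\eps\big).
\end{equation}
The alignment field and the influence function are
\[
A_\eps(t,x,v)=\int_{\RR^{2N}}\phi_\eps(|x-y|)(v-w)f_\eps(t,y,w)\,dy\,dw,
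\qquad
\phi_\eps(r)=\frac{1}{(\eps^2+c_\lambda r^2)^\lambda},
\]
where $\lambda$ and $c_\lambda$ are positive constants. As $\eps\to0$, inertia disappears and $\phi_\eps$ tends to the singular kernel $\phi_0(r)=c_\lambda^{-\lambda}r^{-2\lambda}$. The moments
\[
\rho_\eps=\int_{\RR^N}f_\eps\,dv,\qquad j_\eps=\int_{\RR^N}vf_\eps\,dv
\]
are controlled only as measures, so the difficulty is the quadratic term in \eqref{limit}. The following is the main result of Poyato and Soler \cite[Theorems 1.1 and 3.6]{PS}. Its precise form is Theorem \ref{main} below.

\begin{theo}[Poyato--Soler]\label{intro}
Let $\lambda\in(0,1/2)$, and let the data and forces satisfy \eqref{H1}--\eqref{H2}. Along a subsequence, $(\rho_\eps,j_\eps)$ converges weakly to a measure-valued solution of \eqref{limit}.
\end{theo}

The proof in \cite{PS} starts from an energy estimate and from a symmetrized weak form of the commutator, in the manner of Delort \cite{Delort} and Schochet \cite{Schochet}; see also \cite{NPS}. We keep these two ingredients. From there, \cite{PS} estimates $\phi_\eps-\phi_0$ quantitatively, proves compactness of $\rho_\eps$ by the Ascoli--Arzel\`a theorem in a negative Sobolev space, and identifies the limit of $\rho_\eps\otimes j_\eps$ by reducing to test functions with separated variables. The endpoint $\lambda=1/2$ is reached in \cite[Corollary 3.13]{PS} with three more tools: a non-concentration lemma, a version for signed measures of a result on discontinuous test functions \cite{Poupaud}, and another kernel estimate.

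Kim, Poyato and Soler \cite{KPS} later obtained limits of this kind for a coupled system. For regular influence functions, small inertia limits have been proved by mass transportation methods \cite{FST}, by modulated energy \cite{CC} and, with stronger noise, by stochastic averaging \cite{HLW}. These three works do not cover the kernel $\phi_0$. A survey of the singular models is \cite{MMPZ}.

Our proof treats both equations as \emph{linear} equations for the current, with test functions that depend on $\eps$. We extract a single weak-star limit, that of $j_\eps$. After that we only need the fact that a weak-star convergent sequence can be paired with a norm convergent one, and we apply it three times:
\begin{enumerate}
\item pairing $j_\eps$ with $\mathbf 1_{(0,t_\eps)}\nabla g$ constructs $\rho$ and gives the convergence of the densities;
\item pairing $\rho_\eps$ with the symmetrized kernel shows that the commutator, once moved onto the test function, converges uniformly;
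\item pairing $j_\eps$ with the resulting test function gives the limit equation.
\end{enumerate}
No second compactness argument, separation of variables or rate of convergence for the kernels is needed.

The additional tools for $\lambda=1/2$ can be dispensed with as well. If one factor $\phi_\eps^{1/2}$ is absorbed into the measure, the kernel that remains has exponent $\lambda/2$, and the same lemmas apply whenever $\lambda/2<1/2$.

\begin{theo}\label{ext}
Theorem \ref{intro}, in the precise form of Theorem \ref{main}, holds for every $\lambda\in(0,1)$.
\end{theo}

The bound that makes this possible, \eqref{nu} below, is already used in the proof of \cite[Lemma 3.10]{PS}. The threshold $2\lambda<2$ also appears in the work of Fabisiak and Peszek \cite{FP} on a different problem, the mean-field limit from particles to the Euler-alignment system. We do not discuss the second theorem of \cite{PS}, on strong solutions of the limit system.

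Section \ref{S2} contains the proof of Theorem \ref{intro}. Section \ref{S3}, which is not needed for that proof, treats Theorem \ref{ext} and the intermediate scalings. No result of \cite{PS} is assumed.

\section{The hyperbolic and singular limit}\label{S2}

Fix $N\ge1$ and $0<T<\infty$, and let $\eps$ run through a sequence in $(0,1]$ that tends to zero. We write $C_0$ for the continuous functions vanishing at infinity, $\MM=C_0^*$ for the finite Radon measures, and $\pair{\cdot}{\cdot}$ for their pairing. The space
\[
X=L^2\big(0,T;C_0(\RR^N,\RR^N)\big)
\]
is separable. Its dual is the space $L^2(0,T;\MM(\RR^N))^N$ of weak-star measurable maps with square integrable norm \cite[\S8.20]{Edwards}, with pairing $\Pair{j}{\varphi}=\int_0^T\pair{j(t)}{\varphi(t)}\,dt$.

\subsection{Hypotheses and moment equations}

The hypotheses are those of \cite{PS}. With constants $M_0,E_0,F_0$ independent of $\eps$, the initial data satisfy
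\begin{equation}\tag{$H_1$}\label{H1}
0\le f^0_\eps\in C_c^\infty(\RR^{2N}),\qquad
\int f_\eps^0\le M_0,\qquad \int|v|^2f^0_\eps\le E_0,\qquad
\rho_\eps^0\wsto\rho^0\ \text{ in }\MM(\RR^N),
\end{equation}
and the potentials $\psi_\eps,\psi\in L^2(0,T;W^{1,\infty}(\RR^N))$ satisfy
\begin{equation}\tag{$H_2$}\label{H2}
\|\nabla\psi_\eps\|_{L^2(0,T;L^\infty)}\le F_0,\qquad
\nabla\psi_\eps\to\nabla\psi\ \text{ in }L^1\big(0,T;C_0(\RR^N,\RR^N)\big).
\end{equation}
As in \cite{PS}, $f_\eps$ is a nonnegative smooth solution of \eqref{kinetic} with datum $f_\eps^0$ that decays at infinity. The only decay we use is that $\sup_{t\le T}\int(1+|v|^2)f_\eps\,dx\,dv$ is finite for each fixed $\eps$.

Let $\zeta\in C_c^\infty([0,T]\times\RR^N)$ and $\varphi\in C_c^\infty([0,T)\times\RR^N,\RR^N)$. For each of the four functions $\chi=1,\ \zeta,\ v\cdot\varphi,\ |v|^2$, integration by parts gives
\begin{equation}\label{weak}
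\eps\Big[\int_{\RR^{2N}}\chi f_\eps\Big]_0^t
=\int_0^t\!\!\int_{\RR^{2N}}\Big(\eps(\partial_t+v\cdot\nabla_x)\chi-(\nabla\psi_\eps+v+A_\eps)\cdot\nabla_v\chi+\Delta_v\chi\Big)f_\eps .
\end{equation}
To justify this, multiply $\chi$ by a cutoff $\theta(x/R,v/R)$, with $\theta\in C_c^\infty$ equal to $1$ near the origin. We have $|A_\eps|\le C_\eps(1+|v|)$, and $|v|/R$ is bounded on the support of the cutoff. The integrand on the right is therefore dominated by $C_\eps(1+|\nabla\psi_\eps|)(1+|v|^2)f_\eps$ for all $R\geq1$, and we may let $R\to\infty$.

The choices $\chi=1$ and $\chi=\zeta$ give $\|\rho_\eps(t)\|_{L^1}\le M_0$ and
\begin{equation}\label{mass}
\pair{\rho_\eps(t)}{\zeta(t)}=\pair{\rho^0_\eps}{\zeta(0)}
+\int_0^t\big(\pair{\rho_\eps}{\partial_t\zeta}+\pair{j_\eps}{\nabla\zeta}\big)\,ds .
\end{equation}
In particular, $\rho_\eps$ is weak-star continuous in time.

For the balance of current we need some notation. Let $\Omega=[0,T]\times\RR^{2N}$. For $a>0$ and $\eps\ge0$, define on $\Omega$ the kernel
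\[
H^a_\eps(t,x,y)=\frac{\varphi(t,x)-\varphi(t,y)}{(\eps^2+c_\lambda|x-y|^2)^a}\quad\text{if }x\ne y,
\qquad H^a_\eps(t,x,x)=0 .
\]
The average of a bounded kernel $K$ against a time-dependent measure $\rho$ is denoted by
\[
K[\rho](t,x)=\pair{\rho(t)}{K(t,x,\cdot)} .
\]
At each time, exchanging $x$ and $y$ in the term that contains $j_\eps(y)$, we find
\[
\int_{\RR^{2N}}A_\eps\cdot\varphi\,f_\eps
=\int_{\RR^{2N}}\phi_\eps(|x-y|)\,\varphi(x)\cdot\big(j_\eps(x)\rho_\eps(y)-\rho_\eps(x)j_\eps(y)\big)\,dx\,dy
=\pair{j_\eps}{H^\lambda_\eps[\rho_\eps]} .
\]
Hence \eqref{weak} with $\chi=v\cdot\varphi$ and $t=T$ reads
\begin{equation}\label{current}
\Pair{j_\eps}{\varphi+H^\lambda_\eps[\rho_\eps]}+\int_0^T\pair{\rho_\eps}{\nabla\psi_\eps\cdot\varphi}\,dt=\eps R_\eps,
\end{equation}
where
\[
R_\eps=\int_{\RR^{2N}}v\cdot\varphi(0,x)\,f_\eps^0+\int_0^T\!\!\int_{\RR^{2N}}v\cdot\big(\partial_t\varphi+(v\cdot\nabla_x)\varphi\big)f_\eps .
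\]

The same exchange of variables gives the notion of solution used in \cite{PS}.

\begin{defi}\label{def}
A pair $\rho\in C([0,T];\MM(\RR^N)\text{-weak}*)$, $j\in X^*$ is a \emph{measure-valued solution} of \eqref{limit} if $\rho(0)=\rho^0$, the continuity equation holds in the sense of distributions, and
\begin{equation}\label{weaklimit}
\Pair{j}{\varphi}+\int_0^T\pair{\rho}{\nabla\psi\cdot\varphi}\,dt+\frac12\int_\Omega H^\lambda_0\cdot d\mu=0,
\qquad \mu=(j\otimes\rho-\rho\otimes j)\,dt,
\end{equation}
for every $\varphi\in C_c^\infty([0,T)\times\RR^N,\RR^N)$, the last integral being absolutely convergent.
\end{defi}

The value of $H^\lambda_0$ on the diagonal is immaterial. Indeed, $j\otimes\rho$ and $\rho\otimes j$ have the same restriction $\sum_xj(\{x\})\rho(\{x\})\delta_{(x,x)}$ to it.

\subsection{The a priori bound}

Denote the dissipation due to alignment by
\[
D_\eps(t)=\int_{\RR^{4N}}\phi_\eps(|x-y|)\,|v-w|^2f_\eps(t,x,v)f_\eps(t,y,w)\,dx\,dv\,dy\,dw\ \ge0 .
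\]

\begin{lem}\label{energy}
Let $\lambda>0$ and $C_*=E_0+(2NT+F_0^2)M_0$. Then
\[
\int_0^T\!\!\int_{\RR^{2N}}|v|^2f_\eps+\int_0^TD_\eps\,dt\le C_* .
\]
Consequently $j_\eps$ is bounded in $X^*$, and $R_\eps$ is bounded for each $\varphi$.
\end{lem}

\begin{proof}
Take $\chi=|v|^2$ and $t=T$ in \eqref{weak}. By symmetry $2\int v\cdot A_\eps f_\eps=D_\eps$, and $-2v\cdot\nabla\psi_\eps\le|v|^2+|\nabla\psi_\eps|^2$. Therefore
\[
-\eps E_0\le\int_0^T\!\!\int_{\RR^{2N}}\big(|\nabla\psi_\eps|^2+2N-|v|^2\big)f_\eps-\int_0^TD_\eps\,dt,
\]
which gives the estimate. The consequences follow from \eqref{H1} and $(\int|v|f_\eps)^2\le M_0\int|v|^2f_\eps$.
\end{proof}

\subsection{Passage to the limit}

We can now state Theorem \ref{intro} in full.

\begin{theo}\label{main}
Assume \eqref{H1}--\eqref{H2} and $\lambda\in(0,1/2)$. Along a subsequence,
\[
\rho_\eps\to\rho\ \text{ in }C([0,T];\MM(\RR^N)\text{-weak}*),
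\qquad
j_\eps\wsto j\ \text{ in }L^2(0,T;\MM(\RR^N))^N,
\]
and $(\rho,j)$ is a measure-valued solution of \eqref{limit}. The first convergence means that $\pair{\rho_\eps(t)}{g}\to\pair{\rho(t)}{g}$ uniformly on $[0,T]$ for every $g\in C_0(\RR^N)$.
\end{theo}

We use two elementary facts about sequences.

\begin{enumerate}
\item[(A)] \emph{If $g_\eps\to g$ in a Banach space and $\ell_\eps\wsto\ell$ is a bounded sequence in its dual, then $\ell_\eps(g_\eps)\to\ell(g)$.} Indeed, the difference is at most $\|\ell_\eps\|\,\|g_\eps-g\|+|(\ell_\eps-\ell)(g)|$.
\item[(B)] \emph{If $h$ is continuous on a compact metric space and $h_\eps(z_\eps)\to h(z)$ whenever $z_\eps\to z$, then $h_\eps\to h$ uniformly.} Otherwise $|h_\eps(z_\eps)-h(z_\eps)|\ge\delta>0$ along a subsequence on which $z_\eps$ tends to some $z$. Setting $z_\eps=z$ for the other indices gives a contradiction.
\end{enumerate}

\subsubsection*{First step: The current determines the density}

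By Lemma \ref{energy} and the Banach--Alaoglu theorem, we may pass to a subsequence along which
\[
j_\eps\wsto j\quad\text{in }X^* .
\]
This is the subsequence of Theorem \ref{main}.

\begin{lem}\label{density}
Let $\lambda>0$. There is a weak-star continuous curve $\rho$ of nonnegative measures of mass at most $M_0$, with $\rho(0)=\rho^0$, such that
\[
\rho_\eps(t_\eps)\wsto\rho(t)\quad\text{whenever }t_\eps\to t\text{ in }[0,T].
\]
\end{lem}

\begin{proof}
For $g\in C_c^\infty(\RR^N)$ we have $\mathbf 1_{(0,t_\eps)}\nabla g\to\mathbf 1_{(0,t)}\nabla g$ in $X$. By \eqref{mass} and (A),
\[
\pair{\rho_\eps(t_\eps)}{g}=\pair{\rho_\eps^0}{g}+\Pair{j_\eps}{\mathbf 1_{(0,t_\eps)}\nabla g}
\longrightarrow\pair{\rho^0}{g}+\Pair{j}{\mathbf 1_{(0,t)}\nabla g}=:\pair{\rho(t)}{g}.
\]
The limit is continuous in $t$ and equals $\pair{\rho^0}{g}$ at $t=0$. Each $\rho_\eps(t_\eps)$ is nonnegative with mass at most $M_0$, so $\rho(t)$ is a measure with the same properties. By this bound, convergence and continuity extend to all $g\in C_0(\RR^N)$.
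\end{proof}

\subsubsection*{Second step: Uniform convergence of the test functions}

We consider first the kernels and then their averages.

\begin{lem}\label{kernel}
If $0<a<1/2$, then $H^a_\eps\to H^a_0$ in $C_0(\Omega,\RR^N)$.
\end{lem}

\begin{proof}
Since $\varphi$ is Lipschitz and bounded,
\[
|H^a_\eps(t,x,y)|\le C\min\big\{|x-y|^{1-2a},\,|x-y|^{-2a}\big\}\qquad\text{for all }\eps\in[0,1].
\]
As a function of $(\eps,t,x,y)\in[0,1]\times\Omega$, the kernel is continuous where $x\ne y$, and the first bound makes it continuous where $x=y$. It is zero unless $x$ or $y$ lies in a fixed ball, so the second bound makes it vanish at infinity. Hence it belongs to $C_0([0,1]\times\Omega,\RR^N)$ and is uniformly continuous.
\end{proof}

\begin{lem}\label{average}
Let $\lambda>0$. If $K_\eps\to K$ in $C_0(\Omega,\RR^N)$, then $K_\eps[\rho_\eps]\to K[\rho]$ in $C_0([0,T]\times\RR^N,\RR^N)$, and hence in $X$.
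\end{lem}

\begin{proof}
Let $Z$ be the compact metrizable space $[0,T]\times(\RR^N\cup\{\infty\})$, and extend the kernels by zero at $x=\infty$. Then $z\mapsto K(z,\cdot)$ and $z\mapsto K_\eps(z,\cdot)$ are continuous from $Z$ to $C_0(\RR^N,\RR^N)$. By (A), the functions $K[\rho]$ and $K_\eps[\rho_\eps]$ are continuous on $Z$, and they vanish at $x=\infty$.

Let $z_\eps=(t_\eps,x_\eps)\to z=(t,x)$ in $Z$. Then $K_\eps(z_\eps,\cdot)\to K(z,\cdot)$ uniformly, while $\rho_\eps(t_\eps)\wsto\rho(t)$ by Lemma \ref{density}. Thus $K_\eps[\rho_\eps](z_\eps)\to K[\rho](z)$ by (A), and the convergence is uniform by (B).
\end{proof}

\subsubsection*{Third step: The limit equations}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{density} and (B) give the stated convergence of $\rho_\eps$ and the initial condition. Letting $\eps\to0$ in \eqref{mass}, with dominated convergence for the term containing $\partial_t\zeta$, gives the continuity equation.

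Now let $\eps\to0$ in \eqref{current}. The right-hand side tends to zero by Lemma \ref{energy}. Replacing $\psi_\eps$ by $\psi$ changes the force term by at most $M_0\|\varphi\|_\infty\|\nabla\psi_\eps-\nabla\psi\|_{L^1(0,T;C_0)}$. By \eqref{H2} and dominated convergence, that term therefore tends to $\int_0^T\pair{\rho}{\nabla\psi\cdot\varphi}\,dt$. So far the value of $\lambda$ has played no role.

Finally, since $\lambda<1/2$, Lemmas \ref{kernel} and \ref{average} give $H^\lambda_\eps[\rho_\eps]\to H^\lambda_0[\rho]$ in $X$. By (A),
\[
\Pair{j_\eps}{\varphi+H^\lambda_\eps[\rho_\eps]}\longrightarrow\Pair{j}{\varphi+H_0^\lambda[\rho]}
=\Pair{j}{\varphi}+\frac12\int_\Omega H^\lambda_0\cdot d\mu .
\]
The equality is Fubini's theorem, because $H_0^\lambda$ is bounded and antisymmetric in $(x,y)$. This proves \eqref{weaklimit}.
\end{proof}

\section{Other exponents and scalings}\label{S3}

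\subsection{The endpoint $\lambda=1/2$ and beyond}

Section \ref{S2} used only the sign of $D_\eps$. The bound on its integral doubles the range of $\lambda$.

\begin{proof}[Proof of Theorem \ref{ext}]
Only the last paragraph of the preceding proof has to be replaced. Put $\mu_\eps=(j_\eps\otimes\rho_\eps-\rho_\eps\otimes j_\eps)\,dt$ and $\widetilde K(t,x,y)=K(t,x,y)-K(t,y,x)$. For every bounded continuous kernel $K$,
\[
\int_\Omega K\cdot d\mu_\eps=\Pair{j_\eps}{\widetilde K[\rho_\eps]},
\qquad
\int_\Omega K\cdot d\mu=\Pair{j}{\widetilde K[\rho]} .
\]
The measures $\mu_\eps$ are bounded, and $\mu_\eps\wsto\mu$ in $\MM(\Omega)^N$ by Lemma \ref{average} and (A). The alignment term in \eqref{current} equals $\frac12\int_\Omega H^\lambda_\eps\cdot d\mu_\eps$, and it remains to find its limit.

Let $\nu_\eps=\phi_\eps^{1/2}\mu_\eps$, with $\phi_\eps$ evaluated at $|x-y|$. By the Cauchy--Schwarz inequality and Lemma \ref{energy},
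\begin{equation}\label{nu}
|\nu_\eps|(\Omega)\le\int_0^T\!\!\int_{\RR^{4N}}\phi_\eps^{1/2}\,|v-w|\,f_\eps(t,x,v)f_\eps(t,y,w)\le M_0(TC_*)^{1/2}.
\end{equation}
So $\nu_\eps\wsto\nu$ along a further subsequence, for some finite measure $\nu$. If $K$ is continuous with compact support in $\{x\ne y\}$, then $\phi_\eps^{1/2}K\to\phi_0^{1/2}K$ uniformly, and (A) gives $\int K\cdot d\nu=\int\phi_0^{1/2}K\cdot d\mu$. Hence
\[
\nu=\phi_0^{1/2}\mu\quad\text{on }\{x\ne y\}.
\]
Since $\lambda/2<1/2$, Lemma \ref{kernel} and (A) now yield
\[
\int_\Omega H^\lambda_\eps\cdot d\mu_\eps=\int_\Omega H^{\lambda/2}_\eps\cdot d\nu_\eps
\longrightarrow\int_\Omega H^{\lambda/2}_0\cdot d\nu=\int_\Omega H^\lambda_0\cdot d\mu .
\]
The last equality holds because both kernels vanish on the diagonal. The last integral converges absolutely because $H_0^{\lambda/2}$ is bounded and $\nu$ is finite.
\end{proof}

\subsection{Intermediate scalings}

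For $\gamma\in[0,1]$, Poyato and Soler \cite[Section 5.1]{PS} also consider
\[
\eps^{1+\gamma}\partial_tf_\eps+\eps\,v\cdot\nabla_xf_\eps-\eps^\gamma\nabla_x\psi_\eps\cdot\nabla_vf_\eps
=\divop_v\big(vf_\eps+\eps^{2\gamma}\nabla_vf_\eps+A_\eps f_\eps\big).
\]
The function $\eps^{\gamma N}f_\eps(t,x,\eps^\gamma v)$ solves \eqref{kinetic} with $\eps^{1+\gamma}$ in place of $\eps$ in front of the first two terms. Its density is $\rho_\eps$, its current is $\eps^{-\gamma}j_\eps$, and its initial second velocity moment is at most $\eps^{-2\gamma}E_0$.

That moment enters the proof in two places. In Lemma \ref{energy} it now contributes $\eps^{1-\gamma}E_0\le E_0$. On the right-hand side of \eqref{current} it contributes at most $\eps(M_0E_0)^{1/2}\|\varphi\|_\infty$, which still tends to zero. Hence, under \eqref{H1}--\eqref{H2}, the conclusion of Theorem \ref{main} holds for $(\rho_\eps,\eps^{-\gamma}j_\eps)$, for every $\gamma\in[0,1]$ and $\lambda\in(0,1)$.

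\end{document}
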